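# A short proof of the criticality theorems for $p$-Schrödinger operators on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer proved that a non-negative $p$-Schrödinger energy on a locally summable graph is subcritical if and only if it has a Green's function. He also characterised criticality by capacities and by harmonic functions of minimal growth, and proved an Agmon–Allegretto–Piepenbrink theorem. We give a short, self-contained proof of these three results for every $1<p<\infty$ and potentials of arbitrary sign. Up to normalisation, the Green's function and the ground state are the same pointwise infimum of supersolutions. The tools are finite-dimensional calculus, Fatou's lemma and dominated convergence.

## 1. Setting and results

Fix $1<p<\infty$, a countable set $X$, a measure $m\colon X\to(0,\infty)$ and a potential $c\colon X\to\mathbb R$. Let $b\colon X\times X\to[0,\infty)$ be symmetric with zero diagonal, and assume that $\deg(x)=\sum_y b(x,y)<\infty$ for every $x$.

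Write $x\sim y$ if $b(x,y)>0$. Connected sets are non-empty by convention. For $V\subseteq X$, let $\partial V$ be the set of vertices outside $V$ with a neighbour in $V$. Let $C_c(V)$ be the space of real functions on $X$ whose support is a finite subset of $V$. With $t^{\langle p-1\rangle}=|t|^{p-1}\operatorname{sgn}t$, put

$$h(\varphi)=\frac12\sum_{x,y\in X}b(x,y)|\varphi(x)-\varphi(y)|^p+\sum_{x\in X}c(x)|\varphi(x)|^p,$$

$$m(x)Hu(x)=\sum_{y\in X}b(x,y)\bigl(u(x)-u(y)\bigr)^{\langle p-1\rangle}+c(x)u(x)^{\langle p-1\rangle}.\tag{1}$$

We write $u\ge0$ for a function $u\colon X\to[0,\infty)$. For such $u$, the $y$-th term in (1) is at most $b(x,y)u(x)^{p-1}$. Hence $Hu(x)\in[-\infty,\infty)$ is always defined, and it is finite exactly when the series converges absolutely.

We call $u$ *superharmonic* where $Hu\ge0$ and *harmonic* where $Hu=0$. Both conditions therefore include the summability required in [F1]. Values outside $V\cup\partial V$ do not affect $Hu$ on $V$ and may be taken to be zero.

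Suppose that $h\ge0$ on $C_c(V)$. A *Hardy weight* is a function $w\colon V\to[0,\infty)$, not identically zero, such that $h(\varphi)\ge\sum_Vw|\varphi|^p$ on $C_c(V)$. The energy $h$ is *subcritical* in $V$ if it has a Hardy weight, and *critical* otherwise. The *capacity* of $o\in V$ is

$$\operatorname{cap}(o)=\inf\{h(\varphi):\varphi\in C_c(V),\ \varphi(o)=1\}.$$

By homogeneity, it is the largest $a$ such that $h(\varphi)\ge a|\varphi(o)|^p$ on $C_c(V)$.

Let $V$ be connected and $K\subseteq V$ finite. Let $u\ge0$ be harmonic on $V\setminus K$ and not identically zero on $V\cup\partial V$. We say that $u$ has *minimal growth*, and write $u\in\mathcal M(V\setminus K)$, if

$$u\le v\text{ on }A\quad\Longrightarrow\quad u\le v\text{ on }V$$

for every finite connected $A$ with $K\subseteq A\subseteq V$ and every non-zero $v\ge0$ that is superharmonic on $V\setminus A$.

A *normalised Green's function* at $o$ is a function $G\in\mathcal M(V\setminus\{o\})$ with $HG=1_o$ on $V$. A *global minimal positive harmonic function* is an element of $\mathcal M(V)$.

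**Theorem A (Green's functions and criticality).** *Let $V\subseteq X$ be connected and let $h\ge0$ on $C_c(V)$. The following are equivalent.*

- **(A1)** *$h$ is critical in $V$.*
- **(A2)** *$\operatorname{cap}(o)=0$ for some, equivalently every, $o\in V$.*
- **(A3)** *For some, equivalently every, $o\in V$, there is no normalised Green's function at $o$.*
- **(A4)** *There is a global minimal positive harmonic function in $V$ that vanishes outside $V$.*

*In particular, $h$ is subcritical in $V$ if and only if there is a normalised Green's function at every $o\in V$.*

The last sentence is [F1, Theorem 2.5]. The case $V=X$ of the equivalence gives [F1, Theorem 2.6].

**Theorem B (Agmon–Allegretto–Piepenbrink).** *For any $V\subseteq X$, the following are equivalent.*

- **(B1)** *$h\ge0$ on $C_c(V)$.*
- **(B2)** *Some $u\ge0$ is strictly positive and superharmonic on $V$, and vanishes outside $V$.*
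- **(B3)** *Some $u\ge0$ is strictly positive and superharmonic on $V$.*

*If every component of $V$ is infinite and every vertex of $V$ has finitely many neighbours in $V$, then "superharmonic" may be replaced by "harmonic".*

This is [F1, Theorem 2.3] with two necessary corrections. The function $u$ must be non-negative on $\partial V$, and the last sentence does not hold for every infinite $V$. Section 7 gives counterexamples to the uncorrected wording and settles the case of finite components.

### Previous work

For $p=2$, the theory on graphs is developed by Haeseler and Keller [HK] and by Keller, Pinchover and Pogorzelski [KPP], using linear tools such as resolvents and the ground state transform. For the quasi-linear theory in the continuum, see Pinchover and Tintarev [PT] and Pinchover and Psaradakis [PP].

Fischer's proof [F1] is the only one I know in the generality above. Besides Green's formula and the Harnack principle, it uses:

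- the Picone and Anane–Díaz–Saá inequalities;
- principal eigenvalues and their strict domain monotonicity;
- existence and uniqueness for Poisson–Dirichlet problems;
- a characterisation of the maximum principle;
- two weak comparison principles, linked by a sub- and supersolution iteration;
- convergence of Dirichlet solutions and capacities along an exhaustion;
- for Theorem 2.6, the criticality theorem of [F2], which rests on a non-linear ground state representation.

For $c=0$ and $V=X$, Adriani, Fischer and Setti [AFS, §3.1] give a shorter construction, by solving Dirichlet problems in a uniformly convex energy space. Schmidt and Zimmermann [SZ] develop criticality theory for non-linear Dirichlet forms. Both settings are convex, whereas $h$ need not be convex when $c$ takes negative values.

### What is new

The contribution is the proof. Of the machinery above, it keeps only a one-edge Harnack estimate, its compactness consequence, and a finite-dimensional Rayleigh minimiser. Each is proved below in a few lines.

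The smallest supersolution $g_o$ with $g_o(o)=1$ has minimal growth directly from its definition, so no comparison principle is needed. Applying Theorem B to the potentials $c-a1_o$ then gives

$$m\,Hg_o=\operatorname{cap}(o)\,1_o\quad\text{on }V.$$

This identity covers the critical and subcritical cases at once.

The individual ideas are classical. Taking an infimum of supersolutions is Perron's method, or the *réduite* of potential theory; see [HKM]. For $c=0$, the extremal property that we use as a definition is proved in [AFS]. The touching argument in Section 3 follows Barta's inequality and the Collatz–Wielandt argument of Perron–Frobenius theory. Lemma 2 is standard; compare [KPP, F1, F2]. So are exhaustion by principal eigenfunctions and Martin's device of sending a pole to infinity.

## 2. Two elementary lemmas

**Lemma 1 (touching).** *Let $u,v,u_n\ge0$ and $x\in X$.*

*(a) If $u\le v$ and $u(x)=v(x)$, then $Hu(x)\ge Hv(x)$. If these two values are equal and finite, then $u(y)=v(y)$ for all $y\sim x$.*

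*(b) If $u\le\liminf u_n$ on $X$ and $u_n(x)\to u(x)$, then $Hu(x)\ge\limsup Hu_n(x)$.*

*Proof.* The function $t\mapsto t^{\langle p-1\rangle}$ is continuous and strictly increasing. For (a), compare (1) term by term.

For (b), the $y$-th term for $u_n$ is bounded above by $b(x,y)\sup_nu_n(x)^{p-1}$, which is summable in $y$. Its upper limit is at most the $y$-th term for $u$. The potential term converges, so Fatou's lemma gives the claim. ∎

**Lemma 2 (Harnack).** *Let $V$ be connected and $o\in V$.*

*(a) If $u\ge0$ is superharmonic on $V$, then $u>0$ on $V$ or $u=0$ on $V$.*

*(b) Let $u_n\ge0$ vanish outside $V$ and satisfy $u_n(o)=1$. Suppose that, for each $x\in V$, we have $Hu_n(x)\ge0$ for all large $n$. Then a subsequence converges pointwise to a function as in (B2).*

*Proof.* If $u\ge0$, $Hu(x)\ge0$ and $y\sim x$, then (1) gives

$$0\le b(x,y)\bigl(u(x)-u(y)\bigr)^{\langle p-1\rangle}+\bigl(\deg(x)+|c(x)|\bigr)u(x)^{p-1}.$$

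Therefore

$$u(y)\le\left[1+\left(\frac{\deg(x)+|c(x)|}{b(x,y)}\right)^{1/(p-1)}\right]u(x).$$

Zeros thus spread to neighbours, which proves (a).

For (b), apply the estimate in both directions along a path in $V$ from $o$ to $x$. For large $n$, this bounds $u_n(x)$ above and away from zero. A diagonal subsequence converges pointwise, and its limit is superharmonic on $V$ by Lemma 1(b). ∎

## 3. Equivalence of (B1), (B2) and (B3)

Let $K\subseteq V$ be finite and non-empty. On $C_c(K)=\mathbb R^K$, the energy is the $C^1$ function

$$h(\varphi)=\frac12\sum_{x,y\in K}b(x,y)|\varphi(x)-\varphi(y)|^p+\sum_{x\in K}\Bigl(c(x)+\sum_{y\notin K}b(x,y)\Bigr)|\varphi(x)|^p.$$

Its partial derivative with respect to $\varphi(x)$ is $p\,m(x)H\varphi(x)$.

Let $\varphi_K$ minimise $h$ on the compact set $\{\sum_Km|\varphi|^p=1\}$, and call the minimum $\lambda_K$. Since $h(|\varphi|)\le h(\varphi)$, we may take $\varphi_K\ge0$. The Lagrange multiplier rule and homogeneity give

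$$H\varphi_K=\lambda_K\varphi_K^{p-1}\quad\text{on }K.\tag{2}$$

Condition (B1) says exactly that $\lambda_K\ge0$ for all such $K$.

**(B3) ⇒ (B1).** Let $t=\max_K\varphi_K/u>0$, attained at $x\in K$. Then $\varphi_K\le tu$ on $X$, with equality at $x$. By (2) and Lemma 1(a),

$$\lambda_K\varphi_K(x)^{p-1}=H\varphi_K(x)\ge t^{p-1}Hu(x)\ge0.$$

Since $\varphi_K(x)>0$, we get $\lambda_K\ge0$.

**(B1) ⇒ (B2).** Distinct components of $V$ are not adjacent, so we may treat them separately and add the resulting functions. Let $V$ be connected. Choose $o\in V$ and finite connected sets $o\in K_1\subseteq K_2\subseteq\cdots$ with union $V$.

By (2), $\varphi_{K_n}$ is superharmonic on $K_n$, so $\varphi_{K_n}(o)>0$ by Lemma 2(a). Now apply Lemma 2(b) to $\varphi_{K_n}/\varphi_{K_n}(o)$.

**(B2) ⇒ (B3)** is trivial. ∎

## 4. The smallest supersolution

In Sections 4 and 5, $V$ is connected and $h\ge0$ on $C_c(V)$. For $o\in V$, define

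$$S_o=\{v\ge0:\ v(o)=1,\ Hv\ge0\text{ on }V\setminus\{o\}\},\qquad g_o(x)=\inf_{v\in S_o}v(x).$$

By (B2), $S_o$ contains a function that vanishes outside $V$. Thus $g_o$ is finite, vanishes outside $V$, and satisfies $g_o(o)=1$.

**Proposition 3.** *The function $g_o$ is strictly positive on $V$, belongs to $\mathcal M(V\setminus\{o\})$, and satisfies*

$$m\,Hg_o=\operatorname{cap}(o)\,1_o\quad\text{on }V.\tag{3}$$

*Proof.* Write $g=g_o$.

*Step 1: $g\in S_o$.* Given $x\in V\setminus\{o\}$, choose $v_n\in S_o$ with $v_n(x)\to g(x)$. Since $g\le v_n$, Lemma 1(b) gives $Hg(x)\ge0$.

*Step 2: the value at the pole.* For $a\ge0$, the potential $c-a1_o$ has energy $h(\varphi)-a|\varphi(o)|^p$. The equivalence (B1) ⇔ (B3) for this potential reads

$$a\le\operatorname{cap}(o)\quad\Longleftrightarrow\quad m(o)Hv(o)\ge a\ \text{ for some }v\in S_o.$$

Here strict positivity of $v$ on $V$ is automatic, by Lemma 2(a). Hence

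$$\operatorname{cap}(o)=\max_{v\in S_o}m(o)Hv(o).$$

The function $g\in S_o$ touches every $v\in S_o$ from below at $o$, so it attains this maximum by Lemma 1(a). This proves (3) at $o$. In particular, $g$ is superharmonic on all of $V$, and hence strictly positive there.

*Step 3: harmonicity away from the pole.* Suppose that $Hg(x)>0$ for some $x\in V\setminus\{o\}$. For $0<\varepsilon<g(x)$, put $g^\varepsilon=g-\varepsilon1_x$. The terms of the series (1) for $g^\varepsilon$ at $x$ are dominated by

$$2^{p-1}b(x,y)\bigl(|g(x)-g(y)|^{p-1}+g(x)^{p-1}\bigr).$$

This is summable because $Hg(x)$ is finite. By dominated convergence, $Hg^\varepsilon(x)>0$ for small $\varepsilon$. At every other vertex, $Hg^\varepsilon\ge Hg$ by Lemma 1(a). Thus $g^\varepsilon\in S_o$, contradicting the definition of $g$.

*Step 4: minimal growth.* Let $o\in A\subseteq V$. Let $v\ge0$ be superharmonic on $V\setminus A$, with $g\le v$ on $A$. Put $f=\min(g,v)$, so that $f(o)=1$.

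At each $x\in V\setminus\{o\}$, either $f(x)=g(x)$, or else $f(x)=v(x)<g(x)$ and so $x\notin A$. In both cases $f$ touches from below, at $x$, a function that is superharmonic at $x$. Lemma 1(a) gives $f\in S_o$. Therefore $g\le f\le v$. ∎

## 5. Proof of Theorem A

**Independence of the pole.** Suppose that $\operatorname{cap}(o)=0$, so that $g_o$ is harmonic on $V$. Let $u\ge0$ be superharmonic on $V$ with $u(o)=1$. Then $u\in S_o$, so $g_o\le u$. At any $x\in V$ where the two functions agree, Lemma 1(a) gives

$$0=Hg_o(x)\ge Hu(x)\ge0.$$

Hence $Hu(x)=0$, and the functions agree at all neighbours of $x$. They agree at $o$ and $V$ is connected, so

$$u=g_o\quad\text{and}\quad Hu=0\qquad\text{on }V.\tag{4}$$

For $z\in V$, take $u=g_z/g_z(o)$. Then (4) shows that $g_z$ is a harmonic positive multiple of $g_o$, and (3) gives $\operatorname{cap}(z)=0$. Thus the two forms of (A2) are equivalent.

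**(A1) ⇔ (A2).** If $\operatorname{cap}(o)>0$, then $\operatorname{cap}(o)1_o$ is a Hardy weight. Conversely, every Hardy weight satisfies $w(z)\le\operatorname{cap}(z)$ for all $z\in V$, so none exists if all capacities vanish.

**(A2) ⇔ (A3), for each fixed $o$.** If $\operatorname{cap}(o)>0$, Proposition 3 shows that

$$G_o=\left(\frac{m(o)}{\operatorname{cap}(o)}\right)^{1/(p-1)}g_o$$

is a normalised Green's function at $o$.

Conversely, let $G$ be a normalised Green's function at $o$. Then $G(o)>0$, since otherwise (1) would give $HG(o)\le0$. The function $G/G(o)$ is superharmonic but not harmonic on $V$, so (4) excludes $\operatorname{cap}(o)=0$.

**(A2) ⇒ (A4).** The function $g_o$ is harmonic on $V$ and vanishes outside $V$. Given a finite connected $A\subseteq V$, choose $z\in A$. Since $g_o$ is a positive multiple of $g_z\in\mathcal M(V\setminus\{z\})$, it satisfies the minimal growth condition for $A$. Hence $g_o\in\mathcal M(V)$.

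**(A4) ⇒ (A2).** Let $u\in\mathcal M(V)$ vanish outside $V$. By Lemma 2(a), we may normalise it so that $u(o)=1$. Then $u\in S_o$, so $g_o\le u$. Minimal growth of $u$, with $A=\{o\}$ and $v=g_o$, gives $u\le g_o$. Thus $g_o=u$ is harmonic on $V$, and (3) gives $\operatorname{cap}(o)=0$. ∎

By (4), in the critical case $g_o$ is, up to scaling, the only positive superharmonic function on $V$. It is therefore the Agmon ground state.

## 6. The last sentence of Theorem B

Assume (B1). As in Section 3, we may take $V$ connected, and it is infinite by hypothesis. Fix $o\in V$, choose distinct vertices $z_n\in V$, and put $u_n=g_{z_n}/g_{z_n}(o)$. By Lemma 2(b), a subsequence converges pointwise to a function $u$ as in (B2).

Fix $x\in V$. By (3), $Hu_n(x)=0$ for all large $n$. For functions $f$ vanishing outside $V$, the number $Hf(x)$ is a continuous function of finitely many values of $f$, because $x$ has finitely many neighbours in $V$. Hence $Hu(x)=0$.

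The converse follows from (B3) ⇒ (B1). ∎

## 7. The hypotheses of Theorem B

These examples show that the two differences from the wording of [F1, Theorem 2.3] are necessary. In both, $m=1$ and all edges have weight $1$.

**The sign condition on $\partial V$.** Let $X=\{0,1,2,\dots\}$ be the half-line and let $V=X\setminus\{0\}$. Let $c(1)=-3$ and $c=0$ elsewhere. The function with $u=1$ on $V$ and $u(0)=1-3^{1/(p-1)}$ is harmonic on $V$. However, $h(1_{\{1\}})=-1$.

**Finite components.** Attach two leaves $s,t$ to the vertex $0$ of the half-line, and again let $V=X\setminus\{0\}$. Let $c(s)=-1$ and $c=0$ elsewhere. The graph is locally finite and $V$ is infinite. Also $h\ge0$ on $C_c(V)$, since the edge $\{0,s\}$ cancels the potential term.

Now $Hu(s)=0$ forces $u(0)=0$, and then $Hu(t)=0$ forces $u(t)=0$. So no function is both harmonic and strictly positive on $V$.

In general, assume (B1) and that every vertex of $V$ has finitely many neighbours in $V$. Then the harmonic form of (B2) holds if and only if $h$ is critical in every finite component of $V$. For sufficiency, use $g_o$ on each finite component and Section 6 on the others. For necessity, the restriction $\varphi$ of $u$ to a finite component $W$ is a stationary point of the $p$-homogeneous function $h$ on $\mathbb R^W$. Euler's identity gives $h(\varphi)=0$. Since $\varphi>0$ on $W$, there is no Hardy weight on $W$.

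## References

[AFS] A. Adriani, F. Fischer, A. G. Setti, *Characterizations of $p$-parabolicity on graphs*, arXiv:2507.13696.

[F1] F. Fischer, *Quasi-linear criticality theory and Green's functions on graphs*, arXiv:2207.05445. Statements and numbering refer to the July 2022 version.

[F2] F. Fischer, *A non-local quasi-linear ground state representation and criticality theory*, arXiv:2204.05391.

[HK] S. Haeseler, M. Keller, *Generalized solutions and spectrum for Dirichlet forms on graphs*, arXiv:1002.1040.

[HKM] J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Oxford University Press, 1993.

[KPP] M. Keller, Y. Pinchover, F. Pogorzelski, *Criticality theory for Schrödinger operators on graphs*, J. Spectr. Theory 10 (2020), 73–114.

[PP] Y. Pinchover, G. Psaradakis, *On positive solutions of the $(p,A)$-Laplacian with a potential in Morrey space*, arXiv:1508.04961.

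[PT] Y. Pinchover, K. Tintarev, *On positive solutions of minimal growth for singular $p$-Laplacian with potential term*, arXiv:0707.2169.

[SZ] M. Schmidt, I. Zimmermann, *The extended Dirichlet space and criticality theory for nonlinear Dirichlet forms*, arXiv:2501.18391.
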